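\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem*{example*}{Example}

\begin{document}

\title[Relator Shapes and Hilbert 90]{Relator Shapes of Absolute
Galois Groups and Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\parskip 6pt plus 2pt

Fix a prime $p$. Write $G_F$ for the absolute Galois group of a field
$F$ and $\xi_p$ for a primitive $p$th root of unity. Benson, Lemire,
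Min\'a\v{c}, and Swallow \cite{BLMS} found commutator relations which
prevent a pro-$p$-group from being of the form $G_F$. They obtained
these by classifying the groups $T=G_F/G_E^p[G_E,G_E]$ attached to
cyclic extensions $E/F$ of degree $p$. In section~\ref{se:t} we give
a direct proof, whose main point is that \emph{every central element
of $[T,T]$ lies in $T^p$}. In section~\ref{se:c} we recover the
classification as well, by an elementary construction of the required
fields.

Subgroups of profinite groups are always taken to be closed. Put
$[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$, let
${}^n[\sigma,\tau]$ be the result of applying $[\sigma,\cdot\,]$ to
$\tau$ $n$ times, and let ${}^n[\sigma,\Delta]$ be the subgroup
generated by the ${}^n[\sigma,\tau]$ with $\tau\in\Delta$. Write
$\Phi(\Delta)=\Delta^p[\Delta,\Delta]$.

\begin{theorem}\label{th:main}
    Let $p$ be odd, let $\Delta$ be a maximal subgroup of a
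    pro-$p$-group $\Gamma$, and let
    $\sigma\in\Gamma\setminus\Delta$. Set
    $\Pi={}^{p-1}[\sigma,\Delta]\Phi(\Delta)$. Each of the following
    conditions implies that $\Gamma$ is not an absolute Galois group.
    \begin{enumerate}
        \item There are $\tau\in\Delta$ and $1\le e\le p-2$ with
        \[
            {}^e[\sigma,\tau]\notin\Pi,\qquad
            {}^{e+1}[\sigma,\tau]\in\Phi(\Delta),
        \]
        and either $e\ge2$ or $\Gamma/\Lambda\simeq\Z/p^2\Z$ for some
        normal subgroup $\Lambda\subset\Delta$ of $\Gamma$.
        \item There are $\tau_1,\tau_2\in\Delta$ with
        $[\sigma,\tau_i]\notin\Pi$ and
        ${}^2[\sigma,\tau_i]\in\Phi(\Delta)$ for $i=1,2$, and
        \[
            \langle[\sigma,\tau_1]\rangle\Pi\ne
            \langle[\sigma,\tau_2]\rangle\Pi.
        \]
        \item $\sigma^p\in{}^2[\sigma,\Delta]\Phi(\Delta)$.
    \end{enumerate}
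\end{theorem}

This is \cite[Theorem~A.1]{BLMS} with one necessary correction. In
the arXiv version of that paper, the inequality in (2) has
$\Phi(\Delta)$ in place of $\Pi$. The proof given there needs $\Pi$,
and the statement with $\Phi(\Delta)$ is false for every odd $p$. The
example at the end of section~\ref{se:c} shows this and determines
all the exceptions. The one-relator groups of \cite{BLMS} are not
affected.

\begin{corollary*}
    Let $p$ be odd, $2\le f\le p-1$, and $q\in p^2\Z$. No absolute
    Galois group has a pro-$p$ presentation with generators
    $\sigma_1$, $\sigma_2$, $\sigma_i$ $(i\in\Ic)$ and the one
    relator
    \[
        \sigma_1^q\cdot{}^f[\sigma_1,\sigma_2]\cdot
        \prod_{(i,j)\in\Jc}[\sigma_i,\sigma_j]\cdot
        \prod_{k\in\Kc}[\sigma_1^p,\sigma_k],
    \]
    where $\Jc\subset\Ic\times\Ic$ and $\Kc\subset\Ic$ are finite
    ordered sets.
\end{corollary*}

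The proof of Theorem~\ref{th:main} in \cite{BLMS} rests on the
decomposition of the Galois module $E^\times/E^{\times p}$ into
cyclic summands. This decomposition is due to Borevi\v{c} and Faddeev
for local fields and to Min\'a\v{c} and Swallow \cite{MS1} in
general. It is combined there with a structure theory for the groups
$T$, Albert's embedding criterion, and, in characteristic $p$, Witt's
theorem and the pro-$p$ Kurosh theorem. Our proof decomposes no
module. It uses only Kummer and Artin--Schreier duality and Hilbert's
Theorem~90, and the argument for Theorem~\ref{th:main} is complete in
section~\ref{se:t}.

The individual computations have precedents, and \cite{MS1} is the
closest. Our application of Hilbert~90 is the one which drives the
induction in \cite[Lemma~1]{MS1}. Formula \eqref{eq:norm} below is
the classical duality between transfer and norm; Waterhouse \cite{W}
used a computation of this kind to identify Galois groups of Kummer
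extensions of $E$. Testing against a Kummer generator of $E/F$ is
also how \cite{BLMS} bounds the invariant $u$. What we add is the
observation that computing the annihilator of $T^p$ makes both the
induction and the decomposition unnecessary. Other relator shapes
have since been excluded by Kummer theory in \cite{EQ,MRT,Q}, and the
recent preprint \cite{P} describes the finitely generated pro-$p$
absolute Galois groups by much deeper methods. We use none of these
results and assume no finite generation.

\section{$T$-groups and Relator Shapes}\label{se:t}

Following \cite{BLMS}, call a pro-$p$-group $T$ a \emph{$T$-group}
if it has an elementary abelian subgroup $N$ of index $p$. We fix
such an $N$, write it additively, and choose $\sigma\in T\setminus
N$. Set
\[
    D\nu=[\sigma,\nu]=(\sigma-1)\nu\quad(\nu\in N),\qquad
    s=\sigma^p\in N,\qquad P=D^{p-1}N.
\]
Then $D^p=0$, $Ds=0$, and
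$(\nu\sigma)^p=(1+\sigma+\dots+\sigma^{p-1})\nu+s=D^{p-1}\nu+s$.
Every element of $T\setminus N$ is a power of some $\nu\sigma$, so
the subgroup generated by the $p$th powers is
\begin{equation}\label{eq:tp}
    T^p=\Fp s+P\subset\ker D.
\end{equation}
For $E/F$ cyclic of degree $p$, the group
$T_{E/F}=G_F/G_E^p[G_E,G_E]$ is a $T$-group, and we take $N$ to be
the image of $G_E$.

\begin{proposition}\label{pr:key}
    Let $T=T_{E/F}$, where $\xi_p\in F$ or $\chr F=p$. Then
    \begin{enumerate}
        \item[(a)] $\ker D\cap DN\subset T^p$;
        \item[(b)] if $p$ is odd, $s\notin D^2N$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    \emph{The case $\xi_p\in F$.} For $\nu\in N$ and $b\in E^\times$
    put $\langle\nu,b\rangle=\nu(\beta)/\beta$, where $\beta^p=b$. By
    Kummer theory this makes $N$ and $E^\times/E^{\times p}$
    Pontrjagin duals. In particular each subgroup of $N$ is the
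    annihilator of its annihilator. Write $\Nm$ for the norm of $E/F$
    and $\partial b=\sigma^{-1}(b)/b$. Hilbert~90 says that
    $\ker\Nm=\partial E^\times$. Since
    $\langle\sigma\nu\sigma^{-1},b\rangle=
    \langle\nu,\sigma^{-1}b\rangle$, we have
    \begin{equation}\label{eq:adj}
        \langle D\nu,b\rangle=\langle\nu,\partial b\rangle.
    \end{equation}
    For $\rho\in T\setminus N$, the product
    $\gamma=\beta\,\rho(\beta)\cdots\rho^{p-1}(\beta)$ is a $p$th
    root of $\Nm b$, and $\rho(\gamma)/\gamma=\rho^p(\beta)/\beta$.
    Hence, for any choice of the root,
    \begin{equation}\label{eq:norm}
        \langle\rho^p,b\rangle=
        \rho\bigl(\sqrt[p]{\Nm b}\,\bigr)\big/\sqrt[p]{\Nm b}.
    \end{equation}

    (a). Let $z=D\nu$ satisfy $Dz=0$, and let $b$ annihilate $T^p$.
    Since $T\setminus N$ generates $T$, \eqref{eq:norm} gives $\Nm
    b=a^p=\Nm a$ for some $a\in F^\times$. By Hilbert~90,
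    $b=a\,\partial c$ for some $c\in E^\times$. Then
    \[
        \langle z,b\rangle
        =\langle D\nu,a\rangle\langle z,\partial c\rangle
        =\langle\nu,\partial a\rangle\langle Dz,c\rangle=1.
    \]
    As this holds for all such $b$, we have $z\in T^p$.

    (b). Write $E=F(\alpha)$ with $\alpha^p\in F$. Then
    $\partial\alpha$ is a $p$th root of unity, so
    $\partial^2\alpha=1$ and $\alpha$ annihilates $D^2N$. But
    $\Nm\alpha=\alpha^p$ because $p$ is odd, so \eqref{eq:norm} gives
    $\langle s,\alpha\rangle=\sigma(\alpha)/\alpha\ne1$.

    \emph{The case $\chr F=p$.} Put $\wp(y)=y^p-y$. The
    Artin--Schreier pairing $\langle\nu,b\rangle=\nu\beta-\beta$,
    where $\wp(\beta)=b$, makes $N$ and $E/\wp(E)$ dual, and
    \eqref{eq:adj} holds with $\partial b=\sigma^{-1}b-b$. The trace
    $\Tr\colon E\to F$ is onto and commutes with $\wp$. By the
    additive Hilbert~90 its kernel is $\partial E=(\sigma-1)E$.

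    (a). Let $b$ annihilate $T^p$. The argument above, with
    $\gamma=\sum_{i=0}^{p-1}\rho^i\beta$, gives $\Tr b\in\wp(F)$.
    Thus $\Tr b=\Tr\wp(y)$ for some $y\in E$, and $b=\wp(y)+\partial
    c$ for some $c\in E$. So $b$ annihilates $\ker D$, whence $\ker
    D\subset T^p$.

    (b). Choose $y\in E$ of trace $1$. Then $\wp(y)$ has trace $0$,
    so it equals $\sigma b-b$ for some $b\in E$. As $\partial
    b\in\wp(E)$, this $b$ annihilates $DN$. But
    $\sigma\beta-\beta\in y+\Fp$, so
    $\langle s,b\rangle=\sigma^p\beta-\beta=\Tr y=1$. Hence $s\notin
    DN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
    Suppose $\Gamma=G_F$, and let $E$ be the fixed field of $\Delta$.
    If $\chr F\ne p$, then $[F(\xi_p):F]$ is a power of $p$ dividing
    $p-1$, so $\xi_p\in F$. Thus Proposition~\ref{pr:key} applies to
    $T=\Gamma/\Phi(\Delta)$ and $N=\Delta/\Phi(\Delta)$. We keep the
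    names $\sigma$, $\tau$, $\tau_i$ for their images in $T$. The
    image of ${}^n[\sigma,\tau]$ is $D^n\tau$ and that of $\Pi$ is
    $P$. By (a) and \eqref{eq:tp},
    \begin{equation}\label{eq:line}
        \Fp z+P=\Fp s+P\quad\text{for all }
        z\in(\ker D\cap DN)\setminus P.
    \end{equation}

    Condition (3) contradicts (b). Condition (2) contradicts
    \eqref{eq:line}, applied to $D\tau_1$ and $D\tau_2$. Under
    condition (1), taking $z=D^e\tau$ in \eqref{eq:line} gives $s\in
    D^eN$. If $e\ge2$ this contradicts (b). If $\Lambda$ exists, then
    $\Delta/\Lambda$ has order $p$, so
    $\Gamma/\Lambda\simeq\Z/p^2\Z$ is a quotient of $T$ generated by
    $\sigma$. There $DN$ has trivial image and $s$ does not, again a
    contradiction.
\end{proof}

\begin{proof}[Proof of the Corollary]
    Let $\Gamma$ be the group presented. Map it onto $\Z/p^2\Z$ by
    sending $\sigma_1$ to $1$ and the other generators to $0$. Let
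    $\Lambda$ be the kernel, $\Delta$ the preimage of $p\Z/p^2\Z$,
    and $\sigma=\sigma_1$. All factors of the relator other than
    ${}^f[\sigma_1,\sigma_2]$ lie in $\Phi(\Delta)$, so this one does
    too.

    Let $C=\langle g\rangle$ have order $p$ and put
    $M=\Fp[C]/(g-1)^f$. Map $\Gamma$ to $M\rtimes C$ by sending
    $\sigma_1$ to $g$, $\sigma_2$ to the class of $1$ in $M$, and the
    other generators to the identity. Then $\Delta$ maps into $M$ and
    $\Pi$ into $(g-1)^{p-1}M=0$, while ${}^{f-1}[\sigma_1,\sigma_2]$
    maps to $(g-1)^{f-1}\ne0$. So Theorem~\ref{th:main}(1) applies
    with $e=f-1$.
\end{proof}

\section{$T$-groups That Arise from Fields}\label{se:c}

The \emph{dimension} of an elementary abelian pro-$p$-group will mean
the $\Fp$-dimension of its dual. By duality, such a group is
determined by its dimension, and each of its subgroups has a
complement.

Let $T$ be a $T$-group with lower central series $T_{(i)}$. Since
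$T/DN$ is abelian, $T_{(i)}=D^{i-1}N$ for $i\ge2$; also $Z(T)\cap
N=\ker D$. Put $Z_i=Z(T)\cap T_{(i)}$. Among the invariants of
\cite{BLMS} are
\[
    t_i=\dim Z_i/Z_{i+1}\quad(2\le i\le p),\qquad
    u=\max\{i\le p: T^p\subset T_{(i)}\}.
\]
By \eqref{eq:tp}, $u=1$ exactly when $s\notin DN$. The following is
\cite[Theorem~A.2]{BLMS}, with condition (2) added.

\begin{theorem}\label{th:class}
    For $p$ odd, the following conditions on a $T$-group $T$ are
    equivalent.
    \begin{enumerate}
        \item $u\le2$, $t_2=u-1$, and $t_i=0$ for $3\le i<p$.
        \item $Z(T)\cap T_{(2)}\subset T^p\not\subset T_{(3)}$.
        \item $T\simeq T_{E/F}$ for a cyclic extension $E/F$ of
        degree $p$ with $\xi_p\in F$ or $\chr F=p$.
    \end{enumerate}
    For $p=2$, every $T$-group satisfies $(3)$.
\end{theorem}

Call $T$ \emph{admissible} if it satisfies conclusions (a) and (b) of
Proposition~\ref{pr:key}. By \eqref{eq:tp}, this is condition (2)
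when $p$ is odd, and it always holds when $p=2$. We shall work with
$u$ and the two cardinals
\[
    m=\dim T^p,\qquad w=\dim(\ker D/T^p).
\]

In \cite{BLMS} the fields are taken from \cite{MS2}, where they are
built using the Efrat--Haran theorem on free products of absolute
Galois groups and cup product computations. We use subfields of a
Laurent series field instead. Of the three lemmas needed, the first
is the usual Jordan basis argument, as in the proof of
\cite[Theorem~1]{MS1}. The second is a form of \cite[Theorem~3]{MS1}
and of Albert's criterion \cite{A}. The third is the maximality
argument of \cite[Lemma~A.4]{BLMS}, carried out inside a prescribed
field.

\begin{lemma}\label{le:unique}
    An admissible $T$-group is determined up to isomorphism by $u$,
    $m$, and $w$.
\end{lemma}

\begin{proof}
    If $u=1$, put $X=\Fp s$. Otherwise $u=2$ and $s=Dx$ for some
    $x\in N$. For $p$ odd we then put $X=\Fp x\oplus\Fp s$. For $p=2$
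    we replace $\sigma$ by $x\sigma$, so that $s=0$, and put $X=0$.
    In all cases $T^p=\Fp s\oplus P$. Choose complements
    \[
        \ker D=T^p\oplus W,\qquad N=\ker D^{p-1}\oplus Y,
    \]
    so that $D^{p-1}$ maps $Y$ isomorphically onto $P$. Consider the
    natural map of compact modules
    \[
        N'=X\oplus W\oplus\bigl(\Fp[T/N]\otimes_{\Fp}Y\bigr)
        \longrightarrow N.
    \]
    It carries the kernel of $D$ on $N'$ isomorphically onto $\Fp
    s\oplus W\oplus P=\ker D$. As $D$ is nilpotent, the map is
    injective, and we regard $N'$ as a submodule of $N$ containing
    $\ker D$.

    For $1\le k\le p-1$, admissibility gives $\ker D\cap D^kN=T^p\cap
    D^kN$. This group is $DX+P$ if $k=1$ and $P$ if $k\ge2$, so it
    lies in $D^kN'$. Hence for each $\nu\in\ker D^{k+1}$ there is
    $\nu'\in N'$ with $\nu-\nu'\in\ker D^k$. By induction on $k$,
    $N=\ker D^p=N'$.

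    Now $u$ determines the module $X$ with its element $s$, while
    $\dim W=w$ and $\dim\Fp s+\dim Y=m$. So $u$, $m$, and $w$
    determine $N$, the action of $\sigma$ on $N$, and the element
    $\sigma^p\in N$. These data determine $T$.
\end{proof}

\begin{lemma}\label{le:arith}
    Let $T=T_{E/F}$ with $\xi_p\in F$. Then
    \[
        m=\dim\bigl(\Nm E^\times/F^{\times p}\bigr),\qquad
        w=\dim\bigl(F^\times/\langle\xi_p\rangle\Nm E^\times\bigr),
    \]
    and $u=1$ if and only if $\xi_p\in\Nm E^\times$.
\end{lemma}

\begin{proof}
    By \eqref{eq:norm} and Hilbert~90, the annihilator of $T^p$ in
    $E^\times$ is $\Nm^{-1}(F^{\times p})=F^\times\partial E^\times$.
    This gives $m$. By \eqref{eq:adj}, the annihilator of $\ker D$ is
    $E^{\times p}\partial E^\times$. Hence $\ker D/T^p$ is dual to
    $F^\times/(F^\times\cap E^{\times p}\partial E^\times)$. By
    Hilbert~90, an element $a\in F^\times$ lies in $E^{\times
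    p}\partial E^\times$ if and only if $a^p=(\Nm y)^p$ for some
    $y\in E^\times$. This gives $w$.

    Finally, $b$ annihilates $DN$ if and only if $\sigma(b)/b=y^p$
    for some $y\in E^\times$. By Hilbert~90, the $y$ which occur are
    those with $\Nm y\in\langle\xi_p\rangle$. For such $b$ and $y$,
    and $\beta^p=b$, we have
    $\sigma(\beta)/\beta\in\langle\xi_p\rangle y$ and so
    $\langle s,b\rangle=\sigma^p(\beta)/\beta=\Nm y$. Thus $s\notin
    DN$ if and only if $\xi_p$ is a norm.
\end{proof}

\begin{lemma}\label{le:zorn}
    Let $F_0\subset L$ be fields containing $\xi_p$, and let
    $B\subset F_0^\times$ be independent modulo $F_0^{\times p}$.
    There is an intermediate field $F$ such that $B$ is independent
    modulo $F^{\times p}$ and
    $F^\times\cap L^{\times p}\subset\langle B\rangle F^{\times p}$.
\end{lemma}

\begin{proof}
    By Zorn's lemma, take $F$ maximal among the intermediate fields
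    in which $B$ remains independent. Let $a\in F^\times\cap
    L^{\times p}$. By Kummer theory, the only classes of
    $F^\times/F^{\times p}$ which become trivial in
    $F(\sqrt[p]{a})\subset L$ are those of the powers of $a$. If
    $a\notin\langle B\rangle F^{\times p}$, then $B$ remains
    independent in this larger field, contrary to maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
    $(1)\iff(2)$. Both conditions include $u\le2$, that is, $s\notin
    D^2N$, so we assume this. By \eqref{eq:tp}, $T^p\cap Z_3=P$ and
    $\dim(T^p\cap Z_2)/P=u-1$. Since $Z_p=P$, condition (1) says that
    $Z_3=P$ and $\dim Z_2/P=u-1$. This holds if and only if
    $Z_2\subset T^p$.

    Proposition~\ref{pr:key} gives $(3)\implies(2)$. It remains, for
    any $p$, to realize a given admissible $T$. By
    Proposition~\ref{pr:key} and Lemma~\ref{le:unique}, it suffices
    to find $E/F$ with $\xi_p\in F$ having the same $u$, $m$, and $w$
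    as $T$.

    \emph{The case $m\ge1$.} Let $K_0$ be a rational function field
    in $w+m$ variables, over $\Q(\xi_{p^2})$ if $u=1$ and over
    $\Q(\xi_p)$ if $u=2$. Let $B_0$ consist of $w$ of the variables,
    together with $\xi_p$ if $u=2$. Lemma~\ref{le:zorn}, applied in
    an algebraic closure of $K_0$, gives a field $K$ for which $B_0$
    is a basis of $K^\times/K^{\times p}$. Thus
    \begin{equation}\label{eq:K}
        \dim K^\times/\langle\xi_p\rangle K^{\times p}=w,\qquad
        \xi_p\in K^{\times p}\iff u=1.
    \end{equation}

    Since $|K^{\times p}|\ge m$, we may choose a set $B$ of
    polynomials $1-c^pt$, $c\in K^\times$, with $1+|B|=m$. By unique
    factorization, $B$ is independent modulo $K(t)^{\times p}$. Let
    $F$ be given by Lemma~\ref{le:zorn} for $K(t)\subset K((t))$. Put
    $E=F(\alpha)\subset K((\alpha))$, where $\alpha^p=t$, and
    $\pi=\Nm\alpha=(-1)^{p-1}t$. Taking leading terms gives
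    \[
        F^\times=K^\times\times\langle\pi\rangle\times U,\qquad
        U=F\cap(1+tK[[t]]).
    \]
    Elements of $U$ are $p$th powers in $K((t))$, so
    $U\subset\langle B\rangle F^{\times p}$. Therefore $B$ is a basis
    of $U/U^p$. Since $1-c^pt=\Nm(1-c\alpha)$, all of $U$ consists of
    norms. On the other hand, an element of $E$ with leading term
    $c\alpha^n$ has norm in $c^p\pi^nU$. Hence
    \[
        \Nm E^\times=K^{\times p}\times\langle\pi\rangle\times U.
    \]
    So $\Nm E^\times/F^{\times p}$ has basis $\{\pi\}\cup B$, and
    $F^\times/\Nm E^\times=K^\times/K^{\times p}$. By
    Lemma~\ref{le:arith} and \eqref{eq:K}, the invariants of
    $T_{E/F}$ are $u$, $m$, and $w$.

    \emph{The case $m=0$.} Here $s=0$, which forces $p=2$ and $u=2$.
    Much as in \cite{MS2}, let $F=\R((A))$ be the field of Hahn
    series over an ordered free abelian group $A$ of rank $w$, and
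    let $E=F(\sqrt{-1})$. A nonzero series is a square exactly when
    its leading term is. Hence $\Nm E^\times=F^{\times2}$, this group
    does not contain $-1$, and $F^\times/{\pm F^{\times2}}\simeq
    A/2A$. Lemma~\ref{le:arith} again gives the required invariants.
\end{proof}

\begin{example*}
    Let $p$ be odd. We show that the inequality in
    Theorem~\ref{th:main}(2) cannot be weakened to
    \begin{equation}\label{eq:weak}
        \langle[\sigma,\tau_1]\rangle\Phi(\Delta)\ne
        \langle[\sigma,\tau_2]\rangle\Phi(\Delta).
    \end{equation}
    Construct $E/F$ as above with $u=2$, $m=2$, and $w=0$. Let
    $\Gamma=G_{F'}$ be a $p$-Sylow subgroup of $G_F$, and put
    $E'=EF'$ and $\Delta=G_{E'}$. If $a\in F^\times$ becomes a $p$th
    power in $F'$, or a norm for $E'/F'$, then it does so over a
    finite subextension of $F'/F$, of degree $n$ prime to $p$. Taking
    norms to $F$ shows that $a^n$, and hence $a$, was already a $p$th
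    power or a norm, respectively. By Lemma~\ref{le:arith},
    $T=T_{E'/F'}$ has $u=2$ and $m\ge2$, so that $P\ne0$.

    Choose $\tau_1,\nu\in N$ with $D\tau_1=s$ and $D^{p-1}\nu\ne0$,
    and put $\tau_2=\tau_1+D^{p-2}\nu$. Since $s\notin P$, the
    elements $D\tau_1=s$ and $D\tau_2=s+D^{p-1}\nu$ lie in $\ker
    D\setminus P$ and are linearly independent. Lifts of $\sigma$,
    $\tau_1$, $\tau_2$ to the absolute Galois group $\Gamma$
    therefore satisfy $[\sigma,\tau_i]\notin\Pi$,
    ${}^2[\sigma,\tau_i]\in\Phi(\Delta)$, and \eqref{eq:weak}.

    The last paragraph applies to every pro-$p$ absolute Galois group
    $\Gamma$ and maximal subgroup $\Delta$ with $u=2$ and $P\ne0$,
    and there are no other exceptions. Indeed, if $P=0$ then
    $\Pi=\Phi(\Delta)$. If $u=1$ then $\ker D\cap DN=P$ by
    Proposition~\ref{pr:key}, so no such $\tau_i$ exist.
\end{example*}

\end{document}
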